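\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\dist}{dist}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\NN{\mathrm{N}}
\def\CC{\mathcal{C}}
\def\RR{\mathcal{R}}
\def\KK{\mathcal{K}}
\def\ZZ{\mathcal{Z}}
\def\val{\mathrm{val}}
\def\one{\mathbf{1}}
\def\wto{\rightharpoonup}

\begin{document}

\title{Convergence of direct methods in nonlinear optimal control: an equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a consistent and stable scheme for ordinary differential equations, and use it to turn an optimal control problem into a finite-dimensional program. This direct method may diverge, and Tr\'elat asked in 2012 for a simple criterion on the scheme ensuring that it does not. For problems with a compact control set, we give a criterion that is necessary and sufficient: a number computed from the coefficients of the scheme must tend to zero. This condition is already forced by the convergence of the optimal values of scalar linear-quadratic problems. Under nondegeneracy assumptions, it yields the convergence of the values, states and costates of general nonlinear problems with terminal constraints, with no coercivity and no regularity of the optimal control. Thus a scheme that always gives the right optimal value also commutes, in the limit, with dualization. We deduce which Runge--Kutta and linear multistep methods converge, and that Gauss, Radau and Lobatto collocation converges for arbitrary meshes and degrees.
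\end{abstract}

\section{Introduction}

Optimal control problems can rarely be solved in closed form, and two families of numerical methods are available. An \emph{indirect method} starts from the Pontryagin maximum principle~\cite{pontryagin} and discretizes the resulting boundary value problem for the state and the costate. A \emph{direct method} works in the opposite order: it discretizes the dynamics and the cost, and then applies a multiplier rule to a nonlinear program. Direct methods are the more common in applications, where their multipliers serve as approximations of the costate.

For a differential equation, a consistent and stable scheme converges. This is no longer true once one optimizes, because the discrete control is free to exploit the scheme. Hager~\cite{hager2000} gave scalar linear-quadratic problems on which classical Runge--Kutta schemes produce a wrong limit. In his survey~\cite{trelat2012}, Tr\'elat stated as an open problem the search for a simple criterion, on the discretization of the dynamics and of the cost, ensuring that the direct method converges and hence that discretization and dualization commute (see also the introduction of~\cite{campos}).

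The known results are sufficient conditions, obtained for one family of schemes at a time. Runge--Kutta methods with positive weights yield consistent approximations~\cite{schwartz}, and they converge with rates when the solution is regular and a coercivity condition holds~\cite{dhv,hager2000}. Gauss and Radau collocation converges under assumptions of the same kind~\cite{hagerradau,hagergauss}. The Euler scheme has been studied in great generality with enlarged terminal constraints~\cite{mordukhovich}. The covector mapping theorems of~\cite{gong} and, very recently, of~\cite{cichella} relax the discrete equations and make convergence assumptions on the discrete solutions. For multistep methods the discrete adjoint scheme is in general not consistent, and positive results concern particular families~\cite{albi,beigel}. To our knowledge, no characterization of the convergent schemes was available.

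The objective of this article is to give one, for problems with a compact control set and for arbitrary linear schemes carrying one control value per node. We attach to the scheme a number~$\Delta_N$, its \emph{defect}, and we prove that the direct method converges on all nondegenerate problems if and only if $\Delta_N \to 0$. The terminal constraints are imposed exactly. The velocity sets need not be convex, and the optimal control may be bang-bang, singular or chattering. The main part of the defect is a norm that is invariant under transposition, and this is why the costates converge without any further condition on the scheme.

Our starting point is the work of Bourdin and Tr\'elat~\cite{BT2023} on sampled-data controls, in which the differential equation is solved exactly. We take two ideas from it. A Filippov-type compactness argument, applied not only to the data but also to their gradients, lets one pass to the limit in the variation vectors and in the costates. The absence of abnormal extremals gives both exact reachability of the target (see also~\cite{BT2021}) and a bound on the multipliers. We replace their convexity assumptions with relaxed controls~\cite{warga}. What is new here is the criterion, its necessity, its sufficiency for arbitrary schemes, and the resulting classification.

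\section{Framework and preliminaries}

The final time $T>0$ is fixed. We write $|\cdot|$ for the Euclidean norm and the associated matrix norm, $\NN_S[y]$ for the normal cone to a convex set~$S$ at~$y$, and $a^\pm := \max(\pm a,0)$. The symbol $\wto$ denotes convergence of measures against continuous functions. The letter $C$ stands for constants that do not depend on the discretization parameter~$N$.

\subsection{Optimal control problem}

We are concerned with the problem
\begin{equation}\label{OCP}\tag{OCP}
\begin{array}{ll}
\text{min} & \CC(u) := \displaystyle \varphi(x(T)) + \int_0^T L(x(t),u(t),t)\,dt \\[10pt]
\text{s.t.} & \left\lbrace \begin{array}{l}
\dot x(t) = f(x(t),u(t),t), \quad u(t) \in \Omega \quad \text{a.e.\ } t \in [0,T], \\[3pt]
x(0)=x_0, \quad g(x(T)) \in S,
\end{array} \right.
\end{array}
\end{equation}
where $x(t) \in \R^n$, under the following standing assumptions:
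\begin{itemize}
\item[--] $\Omega \subset \R^m$ is compact and convex, $S \subset \R^k$ is closed and convex, and both are nonempty;
\item[--] $f$ and $L$ are continuous on $\R^n \times \R^m \times [0,T]$, together with their gradients in $(x,u)$, and $\varphi$ and $g$ are of class $\mathrm{C}^1$;
\item[--] $\nabla_x f$ is bounded on $\R^n \times \Omega \times [0,T]$.
\end{itemize}

A \emph{relaxed control} is a measurable family $\mu = (\mu_t)_{t\in[0,T]}$ of probability measures on~$\Omega$. We identify it with the measure $dt\,\mu_t(d\omega)$ on $[0,T]\times\Omega$, and we identify an ordinary control~$u$ with $\mu_t = \delta_{u(t)}$. We write $G(x,\mu_t,t)$ for $\int_\Omega G(x,\omega,t)\,\mu_t(d\omega)$. Substituting $\mu_t$ for $u(t)$ in~\eqref{OCP} defines a state~$x_\mu$ and a cost~$\CC(\mu)$. The set $\RR$ of relaxed controls is convex and compact for~$\wto$, and the map $\mu \mapsto (x_\mu,\CC(\mu))$ is continuous, with the uniform norm on states (see~\cite{warga}). We metrize $\RR$ by
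$$ \dist(\mu,\nu) := \sup \Big\{ \int \chi \, d(\mu-\nu) \;\Big|\; \chi \text{ is $1$-Lipschitz on } [0,T]\times\Omega \Big\}. $$
We call $\mu$ \emph{admissible} if $g(x_\mu(T)) \in S$. A \emph{relaxed solution} minimizes $\CC$ among the admissible relaxed controls. One exists as soon as there is an admissible control, and its cost is denoted by $\val$.

Let $H(x,u,p,p^0,t) := \langle p, f(x,u,t)\rangle + p^0 L(x,u,t)$. Let $\mu$ be admissible, with state~$x$. Consider a triple $(p,p^0,\theta)$, where $p$ is absolutely continuous, $p^0 \leq 0$, $\theta \in \NN_S[g(x(T))]$ and $(p^0,\theta) \neq 0$, which satisfies the adjoint equation
\begin{equation}\label{AE}\tag{AE}
\begin{array}{l}
\dot p(t) = -\nabla_x H(x(t),\mu_t,p(t),p^0,t) \quad \text{a.e.\ } t \in [0,T], \\[3pt]
p(T) = p^0 \nabla\varphi(x(T)) - \nabla g(x(T))^\top \theta .
\end{array}
\end{equation}
Following the terminology of~\cite{BT2023}, we call it a \emph{weak extremal lift} of~$\mu$ if
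\begin{equation}\label{HG}\tag{HG}
\nabla_u H(x(t),\omega,p(t),p^0,t) \in \NN_\Omega[\omega] \quad \text{for $\mu$-a.e.\ } (t,\omega),
\end{equation}
and a \emph{strong extremal lift} if
\begin{equation}\label{HM}\tag{HM}
\omega \in \argmax_{\omega' \in \Omega} H(x(t),\omega',p(t),p^0,t) \quad \text{for $\mu$-a.e.\ } (t,\omega).
\end{equation}
Strong lifts are weak lifts. A lift is \emph{normal} if $p^0 \neq 0$ and \emph{abnormal} otherwise. Uniqueness of lifts is always meant up to positive scaling.

\begin{definition}
Problem~\eqref{OCP} is \emph{nondegenerate} if it has a relaxed solution with no abnormal strong extremal lift.
\end{definition}

Every problem without terminal constraint ($S=\R^k$) is nondegenerate.

\subsection{Discretized problems}

A \emph{scheme} consists, for every integer $N$, of finitely many nodes $t_j \in [0,T]$, which may be repeated, of a matrix $A=(a_{ij})$, and of two families of real weights $(b_j)$ and $(c_j)$. The dependence on $N$ is left implicit, and limits are taken as $N \to \infty$. The discretized problem is
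\begin{equation}\label{OCPN}\tag{OCP${}_N$}
\begin{array}{ll}
\text{min} & \CC_N(X,U) := \displaystyle \varphi(X_T) + \sum_j c_j L(X_j,U_j,t_j) \\[12pt]
\text{s.t.} & \left\lbrace \begin{array}{ll}
X_i = x_0 + \sum_j a_{ij} f(X_j,U_j,t_j), & U_i \in \Omega \quad \text{for all } i, \\[5pt]
X_T = x_0 + \sum_j b_j f(X_j,U_j,t_j), & g(X_T) \in S .
\end{array} \right.
\end{array}
\end{equation}
A pair $(X,U)$ satisfying these constraints is called admissible, and $\val_N$ denotes the infimum. For a family $V=(V_j)$ of vectors we set
$$ \Vert V \Vert_\infty := \max_j |V_j|, \qquad \Vert V \Vert_b := \sum_j |b_j|\,|V_j|, \qquad (AV)_i := \sum_j a_{ij}V_j . $$

\begin{definition}
The scheme is \emph{consistent} if $\sum_j b_j \delta_{t_j} \wto dt$, $\sum_j c_j \delta_{t_j} \wto dt$ and, for every continuous function $\chi$,
$$ \max_i \Big| \sum_j a_{ij}\chi(t_j) - \int_0^{t_i} \chi(t)\,dt \Big| \to 0 . $$
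It is \emph{stable} if the sums $\sum_j |a_{ij}|$, $\sum_j |b_j|$ and $\sum_j |c_j|$ are bounded by a constant~$B$ independent of $i$ and $N$, and if for all $n$ and $M$ there exist $C$ and $N_0$ such that
\begin{equation}\label{stab}
Z_i = \sum_j a_{ij} D_j Z_j + R_i \ \text{ for all } i \quad \Longrightarrow \quad \Vert Z \Vert_\infty \leq C \Vert R \Vert_\infty
\end{equation}
whenever $N \geq N_0$ and the $D_j$ are $n \times n$ matrices with $|D_j| \leq M$.
\end{definition}

Let $(X,U)$ be admissible, and let a subscript $j$ on $f$ or $L$ indicate evaluation at $(X_j,U_j,t_j)$. A \emph{discrete lift} of $(X,U)$ is a triple $(\pi,p^0,\theta)$, with $p^0 \leq 0$, $\theta \in \NN_S[g(X_T)]$ and $(p^0,\theta)\neq 0$, such that, for all $j$,
\begin{gather}
\pi_j = b_j \psi + \sum_i a_{ij} \big( \nabla_x f_i^\top \pi_i + p^0 c_i \nabla_x L_i \big), \label{AEN}\tag{AE${}_N$} \\
\nabla_u f_j^\top \pi_j + p^0 c_j \nabla_u L_j \in \NN_\Omega[U_j], \label{HGN}\tag{HG${}_N$}
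\end{gather}
where $\psi := p^0 \nabla\varphi(X_T) - \nabla g(X_T)^\top\theta$. When $b_j \neq 0$, the usual costate estimate is $P_j := \pi_j/b_j$.

These are the Fritz John conditions (see, e.g., \cite[Chapter~6]{RW}) for~\eqref{OCPN}, written with the slopes $F_j$ as unknowns and with $\pi_j$ as the multiplier of the constraint $f(x_0+(AF)_j,U_j,t_j)=F_j$. For a stable scheme and $N$ large, $(p^0,\theta)=0$ would imply $\pi=0$ by Lemma~\ref{lemlax}(ii) below. Hence every local solution of~\eqref{OCPN} has a discrete lift.

\begin{definition}
A sequence of admissible pairs $(X,U)$ \emph{converges} to $\mu \in \RR$ if
$$ \sum_j |b_j|\, \delta_{(t_j,U_j)} \wto \mu \quad \text{and} \quad \sum_j |b_j|\,|X_j - x_\mu(t_j)| + |X_T - x_\mu(T)| \to 0 . $$
A sequence of discrete lifts $(\pi,p^0_N,\theta_N)$ \emph{converges} to $(p,p^0,\theta)$ if
$$ (p^0_N,\theta_N) \to (p^0,\theta) \quad \text{and} \quad \sum_j |\pi_j - b_j p(t_j)| \to 0 . $$
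\end{definition}

\subsection{Three families of schemes}\label{secfamilies}

In the three families below we take $c_j=b_j$.

\paragraph{Runge--Kutta methods} Divide $[0,T]$ into steps $[T_{l-1},T_l]$ of lengths $h_l$. On each step choose a tableau $(\tau_j,\hat a_{ij},\hat b_j)$ with $\tau_j \in [0,1]$ and $\sum_j \hat b_j=1$. The nodes of step $l$ are $T_{l-1}+h_l\tau_j$ and their weights are $h_l \hat b_j$. The entry $a_{ij}$ equals $h_l\hat a_{ij}$ if both nodes belong to step~$l$, equals $b_j$ if $j$ belongs to an earlier step than~$i$, and is zero otherwise.

\paragraph{Collocation methods} In this particular case, the $\tau_j$ on step $l$ are the $s_l$ Gauss, Radau or Lobatto points, and $\hat a_{ij} = \int_0^{\tau_i}\ell_j$ and $\hat b_j = \int_0^1 \ell_j$, where $\ell_j$ is the Lagrange basis. With a single step, these are the Gauss and Radau pseudospectral methods of~\cite{garg} and the integral form of the Lobatto method of~\cite{abadia}.

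\paragraph{Linear multistep methods} Let $\rho(\zeta)=\sum_{l=0}^r \rho_l\zeta^l$ and $\sigma(\zeta)=\sum_{l=0}^r \sigma_l\zeta^l$ be coprime real polynomials with $\rho_r=1$, $\rho(1)=0$ and $\rho'(1)=\sigma(1)$. Assume that the roots of $\rho$ lie in the closed unit disk and that those of modulus one are simple. Let $h=T/N$ and $t_j=jh$ for $0\leq j\leq N$. The matrix $A$ is obtained by solving
$$ \sum_{l=0}^r \rho_l X_{i+l} = h\sum_{l=0}^r \sigma_l f_{i+l} \quad (0 \leq i \leq N-r), \qquad X_i = x_0 + h\sum_{j<r}\gamma_{ij}f_j \quad (i<r), $$
for any fixed starting coefficients $\gamma_{ij}$, and $b_j := a_{Nj}$. We denote by $\ZZ$ the set of roots of $\rho$ of modulus one. The \emph{growth parameter} of $\zeta\in\ZZ$ is $\lambda_\zeta := \sigma(\zeta)/(\zeta\rho'(\zeta)) \neq 0$.

\section{Main results and comments}

We compare $A$ with the matrix obtained by cutting the quadrature rule at each node. Let $E=(e_{ij})$, where $e_{ij} := a_{ij} - b_j \one_{t_j<t_i}$, and let
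$$ \kappa_N := \max_{|v_j| \leq 1} \ \sum_i |b_i| \, \Big| \sum_j e_{ij}v_j \Big| , $$
the maximum being taken over real families $v$. The \emph{defect} of the scheme is
$$ \Delta_N := \sum_j b_j^- + \sum_j |c_j-b_j| + \kappa_N . $$
We also use the two simpler quantities
$$ \eps_N := \max_i \sum_j |e_{ij}|, \qquad \eps_N^\dagger := \max_j \sum_i \frac{b_i}{b_j}\,|e_{ij}| , $$
the second one only when all $b_j$ are positive. Note that $\kappa_N \leq B\eps_N$.

By a \emph{test problem} we mean a problem~\eqref{OCP} with the following features:
\begin{itemize}
\item[--] $n=m=1$, $x_0=0$, $\Omega=[-1,1]$, and there is no terminal constraint;
\item[--] $f=\chi(t)u$ with $\chi$ smooth, and $L(x,u)$ and $\varphi(x)$ are polynomials of degree at most two that vanish at the origin;
\item[--] for some $\eta>0$, one has $\CC(u) \geq \eta\int_0^T u^2$ for all controls $u$.
\end{itemize}
Such a problem is linear-quadratic and coercive, and its solution is $u=0$.

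\begin{theorem}\label{thmequiv}
For a consistent and stable scheme, the following are equivalent:
\begin{enumerate}
\item[\rm{(a)}] $\Delta_N \to 0$;
\item[\rm{(b)}] $\val_N \to \val$ for every nondegenerate problem~\eqref{OCP};
\item[\rm{(c)}] $\val_N \to 0$ for every test problem.
\end{enumerate}
\end{theorem}

When these conditions hold, much more than the value converges.

\begin{theorem}\label{thmcv}
Consider a consistent and stable scheme with $\Delta_N\to 0$, and any problem~\eqref{OCP}.
\begin{enumerate}
\item[\rm{(i)}] Every sequence of admissible pairs has a subsequence converging to an admissible $\mu \in \RR$, with $\CC_N(X,U)\to\CC(\mu)$. If these pairs have discrete lifts, normalized by $|p^0_N|+|\theta_N|=1$, then a further subsequence of these lifts converges to a weak extremal lift of $\mu$.
\item[\rm{(ii)}] If~\eqref{OCP} is nondegenerate, then~\eqref{OCPN} has a solution for all large $N$, and $\val_N \to \val$. Every closure point of a sequence of solutions is a relaxed solution. Moreover $\val$ is the infimum of~\eqref{OCP} over ordinary controls.
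\item[\rm{(iii)}] Assume that the relaxed solution $\mu^*$ is unique, and that it has a unique weak extremal lift, which is normal and is written $(p,-1,\theta)$. Then the solutions of~\eqref{OCPN} converge to $\mu^*$. For $N$ large all their discrete lifts are normal and, normalized by $p^0_N=-1$, they converge to $(p,-1,\theta)$.
\item[\rm{(iv)}] In the above convergences, $\max_j |X_j - x_\mu(t_j)| \to 0$ if $\eps_N\to0$, and $\max_j |P_j - p(t_j)| \to 0$ if $b_j=c_j>0$ and $\eps_N^\dagger \to 0$.
\end{enumerate}
\end{theorem}

The criterion can be decided completely for the schemes of Section~\ref{secfamilies}.

\begin{proposition}\label{propschemes}
The following schemes are consistent and stable.
\begin{enumerate}
\item[\rm{(i)}] Runge--Kutta methods with a fixed tableau and $\max_l h_l \to 0$. Here $\eps_N\to0$, and $\Delta_N \to 0$ if and only if all $\hat b_j$ are nonnegative. If they are positive, then $\eps_N^\dagger\to0$.
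\item[\rm{(ii)}] Collocation methods with $\max_l h_l/s_l \to 0$. Here $\Delta_N$, $\eps_N$ and $\eps_N^\dagger$ tend to zero.
\item[\rm{(iii)}] Linear multistep methods. Here $\Delta_N\to0$ if and only if $\ZZ$ is the group of $q$-th roots of unity for some $q \geq 1$, and $\lambda_\zeta=1$ for all $\zeta\in\ZZ$. If $\ZZ=\{1\}$, then $\eps_N\to0$.
\end{enumerate}
\end{proposition}

Theorems~\ref{thmequiv} and~\ref{thmcv} are proved in Appendix~\ref{appmain}, and Proposition~\ref{propschemes} in Appendix~\ref{appschemes}.

\begin{remark}
The number $\kappa_N$ is the $\ell^\infty \to \ell^1$ norm of the matrix $(b_ie_{ij})$, which is equivalent to its cut norm~\cite{frieze}. This norm is invariant under transposition. For families of vectors of $\R^n$, working componentwise, we therefore have both
\begin{equation}\label{dual}
\Vert EV \Vert_b \leq n\kappa_N \Vert V \Vert_\infty \qquad \text{and} \qquad \sum_j \Big| \sum_i b_i e_{ij} V_i \Big| \leq n\kappa_N \Vert V\Vert_\infty .
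\end{equation}
The first inequality governs the states and the second the costates. Consistency tests $A$ on samples of a continuous function, whereas $\kappa_N$ tests it on oscillating inputs, in the spirit of the compact approximation of integral operators~\cite{anselone}.
\end{remark}

\begin{remark}
Positivity of the weights is not sufficient. The Milne--Simpson method, $\rho=\zeta^2-1$ and $\sigma=(\zeta^2+4\zeta+1)/3$, has interior weights $2h/3$ and $4h/3$. But $\lambda_{-1}=-1/3$, so it gives a wrong value on some test problem. The same holds for the leapfrog method. Positivity of every weight is not necessary either, since all Adams methods and all zero-stable BDF methods converge. Finally, $\kappa_N$ cannot be replaced with $\eps_N$ in Theorem~\ref{thmequiv}: for $\rho=\zeta^2-1$ and $\sigma=\zeta^2+1$, one has $\Delta_N\to0$ while $\eps_N \not\to 0$.
\end{remark}

\begin{remark}
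When $f$ is affine and $L$ is convex in $u$, relaxed controls can be eliminated from the statement. If~\eqref{OCP} has a unique solution $u^*$, and if $u^*$ has a unique strong extremal lift, which is normal, then the discrete optimal states and costates converge to those of $u^*$.

Indeed, the barycenter $\bar u$ of any $\mu\in\RR$ has the same state $x$ as $\mu$ and no larger cost. Thus $u^*$ is a relaxed solution and the problem is nondegenerate. Let $\mu$ be any relaxed solution. Then $\bar u=u^*$ and, for almost every $t$, the nonnegative function $y \mapsto L(y,\mu_t,t)-L(y,\bar u(t),t)$ vanishes at $x(t)$. So does its gradient, and hence~\eqref{AE} is the same for $\mu$ and for $\bar u$. Since $H$ is concave in $u$, condition~\eqref{HG} for $\mu$ implies~\eqref{HM} for $\mu$, and then for $\bar u$. Every weak lift of $\mu$ is thus a strong lift of $u^*$, and Theorem~\ref{thmcv}(i) and~(ii) give the claim.
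\end{remark}

\begin{remark}
If the limit $\mu$ is an ordinary control $u^*$ that is continuous almost everywhere, then $\sum_j |b_j|\,|U_j-u^*(t_j)| \to 0$. This is the portmanteau theorem applied to $(t,\omega)\mapsto|\omega-u^*(t)|$.
\end{remark}

\begin{remark}
In Theorem~\ref{thmcv}(i), ``weak'' cannot be replaced with ``strong'', even for global solutions. Take the Euler scheme with $T=1$, $f=u$, $L=u(1-u)$, $\varphi=0$, $\Omega=[0,1]$, $x(0)=0$ and $x(1)=\alpha$, where $\alpha\in(0,1)$ is irrational. The relaxed solutions are carried by $\{0,1\}$, and their strong lifts have $p=0$. By strict concavity, a discrete solution has exactly one value outside $\{0,1\}$, namely the fractional part $\{N\alpha\}$. Then~\eqref{HGN} forces $P_j=1-2\{N\alpha\}$ for $p^0_N=-1$. This sequence is dense in $[-1,1]$, which is exactly the set of weak costates.
\end{remark}

\begin{remark}
Compactness of $\Omega$ cannot be dropped. Hager's example~\cite{hager2000} for the explicit midpoint rule, whose weights are $0$ and $1$, has $\Omega=\R$ and uses discrete controls of size $1/h$. By Proposition~\ref{propschemes}(i), the divergence disappears as soon as a bound on the control is imposed. The bound on $\nabla_x f$ can be arranged by truncating $f$ outside a ball containing the trajectories, as in~\cite{BT2023}; the scheme is then applied to the truncated dynamics. We do not treat running state constraints, nor parametrizations that tie together the control values at several nodes, and we prove no rate of convergence.
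\end{remark}

\appendix

\section{Technical preliminaries}

\subsection{Consequences of consistency and stability}

\begin{lemma}\label{lemlax}
For a consistent and stable scheme, and for $N$ large:
\begin{enumerate}
\item[\rm{(i)}] Every $U$ with values in $\Omega$ determines a unique discrete state $X$. It depends continuously on $U$, and $\Vert X\Vert_\infty \leq C$.
\item[\rm{(ii)}] If $|D_j|\leq M$ and $y_j = \sum_i a_{ij}D_i^\top y_i + r_j$ for all $j$, then $\sum_j |y_j| \leq C\sum_j|r_j|$. Here $C$ and the threshold on $N$ depend only on $n$, $M$ and the scheme.
\item[\rm{(iii)}] Let $Q$ be a compact metric space and let $u : Q\times[0,T]\to\Omega$ be continuous. For $z\in Q$, let $x^z$ be the state of $u(z,\cdot)$, and let $X^z$ be the discrete state of $U^z_j := u(z,t_j)$. Then $X^z_T \to x^z(T)$ and $\CC_N(X^z,U^z)\to\CC(u(z,\cdot))$, uniformly in $z$.
\end{enumerate}
\end{lemma}

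\begin{proof}
(i) Let $\Xi(Y)_i := Y_i - x_0 - \sum_j a_{ij}f(Y_j,U_j,t_j)$. The mean value formula and~\eqref{stab} give
\begin{equation}\label{resid}
\Vert Y-Y'\Vert_\infty \leq C\,\Vert \Xi(Y)-\Xi(Y')\Vert_\infty .
\end{equation}
Thus $\Xi$ is injective with closed range. Its differential is invertible by~\eqref{stab}, so its range is also open, and $\Xi$ is bijective. Apply~\eqref{resid} with $Y=X$, the zero of $\Xi$. Taking $Y'=0$ gives the bound, and taking for $Y'$ the state of another control gives the continuity.

(ii) Let $Y$ satisfy $|Y_j|\leq1$ and $\langle y_j,Y_j\rangle=|y_j|$. By~\eqref{stab}, there is a discrete variation vector $W$ solving $W_i=\sum_j a_{ij}(D_jW_j+Y_j)$, and $\Vert W\Vert_\infty\leq CB$. Set $Z_j := D_jW_j+Y_j$, so that $W=AZ$. Then
$$ \sum_j \langle r_j,Z_j\rangle = \sum_j \langle y_j,Z_j\rangle - \sum_i \langle y_i,D_iW_i\rangle = \sum_j |y_j| , $$
and $\Vert Z\Vert_\infty\leq 1+MCB$.

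(iii) The functions $t\mapsto (f,L)(x^z(t),u(z,t),t)$, for $z\in Q$, form a compact set in the uniform norm. Because of the bound $B$, the limits defining consistency are uniform on this set. Hence the samples $Y_j=x^z(t_j)$ satisfy $\Vert\Xi(Y)\Vert_\infty\to0$, and~\eqref{resid} gives $\Vert X^z-Y\Vert_\infty\to0$, uniformly in $z$. The claim follows from uniform continuity of the data on bounded sets and from consistency of the weights.
\end{proof}

\subsection{Partial sums and the Gronwall inequality}

We shall use the property
\begin{equation}\label{D}\tag{D}
\limsup_{N\to\infty} \sum_{t_j\in I}|b_j| \leq C\,|I| \quad \text{for every closed interval } I\subset[0,T].
\end{equation}
If $\sum_j b_j\delta_{t_j}\wto dt$ and $\sum_j b_j^-\to0$, then $\sum_j|b_j|\delta_{t_j}\wto dt$, and~\eqref{D} holds with $C=1$.

\begin{lemma}\label{lemsums}
Assume~\eqref{D}. Then $m_N := \max_t\sum_{t_j=t}|b_j| \to 0$. Let $V$ be a sequence of families with $\Vert V\Vert_\infty\leq M$. Along a subsequence, $\sum_j b_jV_j\delta_{t_j}\wto v\,dt$ for some measurable $v$ with $|v|\leq CM$. Whenever this convergence holds,
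$$ \sum_{t_j<t}b_jV_j \to \int_0^t v \qquad\text{and}\qquad \sum_{t_j>t}b_jV_j\to\int_t^T v, \qquad \text{uniformly in } t\in[0,T]. $$
\end{lemma}

\begin{proof}
By~\eqref{D} and upper Riemann sums, $\limsup\sum_j|b_j|\,|\chi(t_j)|\leq C\int_0^T|\chi|$ for continuous~$\chi$. So every closure point of the bounded sequence $\sum_j b_jV_j\delta_{t_j}$ has a density bounded by $CM$.

Divide $[0,T]$ into $K$ equal closed intervals $I_l$. Then $\limsup m_N\leq CT/K$. Let $\chi_l$ be the continuous function that equals $1$ on the left of $I_l$, equals $0$ on its right, and is affine on $I_l$. For $t\in I_l$, the differences $\chi_l-\one_{[0,t)}$ and $1-\chi_l-\one_{(t,T]}$ are bounded by $1$ and vanish outside $I_l$. Testing against these finitely many functions, we see that the upper limits of both uniform errors are at most $2CMT/K$. Let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lemgronwall}
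Suppose that $|a_{ij}|\leq\beta_j\one_{t_j<t_i}+e'_{ij}$, where $\beta_j$ and $e'_{ij}$ are nonnegative, $\sum_j\beta_j$ is bounded, and $\eps':=\max_i\sum_j e'_{ij}\to0$. Then~\eqref{stab} holds. The same is true with $\one_{t_j>t_i}$ in place of $\one_{t_j<t_i}$.
\end{lemma}

\begin{proof}
We have $|Z_i|\leq M\sum_{t_j<t_i}\beta_j|Z_j|+M\eps'\Vert Z\Vert_\infty+\Vert R\Vert_\infty$. The discrete Gronwall inequality gives
$$ \Vert Z\Vert_\infty\leq\big(M\eps'\Vert Z\Vert_\infty+\Vert R\Vert_\infty\big)\exp\Big(M\sum_j\beta_j\Big), $$
and the term containing $\eps'$ is absorbed for $N$ large. For the last claim, reverse time.
\end{proof}

\subsection{Approximation by continuous controls}

The next lemma is the chattering lemma with parameters~\cite{gamkrelidze}, followed by a smoothing.

\begin{lemma}\label{lemchatter}
Let $z\mapsto\mu^z$ be continuous from a compact metric space $Q$ to $\RR$, and let $\eta>0$. There is a continuous map $u:Q\times[0,T]\to\Omega$ such that $\dist(u(z,\cdot),\mu^z)\leq\eta$ for all $z$.
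\end{lemma}

\begin{proof}
Let $\delta>0$. Divide $[0,T]$ into intervals $I_i$ of length at most $\delta$, and pick $s_i\in I_i$. Take a finite continuous partition of unity $(\chi_l)$ on $\Omega$, with $\chi_l$ supported in the ball of radius $\delta$ centered at some $\omega_l\in\Omega$. The numbers $m_{il}(z):=\int_{I_i\times\Omega}\chi_l\,d\mu^z$ depend continuously on $z$, and $\sum_l m_{il}(z)=|I_i|$. Cut $I_i$ into consecutive pieces of lengths $m_{il}(z)$, and let $v(z,\cdot)$ equal $\omega_l$ on the $l$-th piece. Both $v(z,\cdot)$ and $\mu^z$ lie within distance $2\delta T$ of $\sum_{i,l}m_{il}(z)\delta_{(s_i,\omega_l)}$, and $z\mapsto v(z,\cdot)$ is continuous in $\mathrm{L}^1$.

Extend $v$ by $\omega_1$ for $t>T$, and set $u(z,t):=\frac1\tau\int_t^{t+\tau}v(z,s)\,ds$. This map is continuous and takes its values in the convex set $\Omega$. It differs from $v(z,\cdot)$ only on a set of measure at most $\tau$ times the number of pieces. It remains to choose $\delta$, and then $\tau$, small enough.
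\end{proof}

\section{Reachability and a Filippov-type lemma}

\subsection{Exact reachability of the target}

The following lemma is the counterpart, for numerical schemes, of the reachability result of~\cite{BT2021}. It does not involve the defect, because only samples of continuous controls are used.

\begin{lemma}\label{lemreach}
Consider a consistent and stable scheme. Let $\mu\in\RR$ be admissible with no abnormal strong extremal lift, and let $\eta>0$. For all large $N$, Problem~\eqref{OCPN} has an admissible pair of cost at most $\CC(\mu)+\eta$. Likewise, \eqref{OCP} has an admissible continuous control of cost at most $\CC(\mu)+\eta$.
\end{lemma}

\begin{proof}
Write $x:=x_\mu$, $g_T:=g(x(T))$ and $G:=\nabla g(x(T))$. For $\nu\in\RR$, define the variation vector $w_\nu$ by $w_\nu(0)=0$ and
$$ \dot w_\nu=\nabla_xf(x,\mu_t,t)\,w_\nu+f(x,\nu_t,t)-f(x,\mu_t,t). $$
It is affine in $\nu$. By the Gronwall lemma, $x_{\mu+\eps(\nu-\mu)}=x+\eps w_\nu+o(\eps)$ as $\eps\to0^+$, uniformly in $t$ and $\nu$. The set
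$$ \KK:=\{g_T+Gw_\nu(T)-s \mid \nu\in\RR,\ s\in S\}\subset\R^k $$
is convex and contains $0$.

We claim that $0$ is interior to $\KK$. Otherwise there is $\theta\neq0$ with $\langle\theta,z\rangle\geq0$ on $\KK$. Taking $\nu=\mu$ gives $\theta\in\NN_S[g_T]$. Let $p$ solve~\eqref{AE} with this $\theta$ and $p^0=0$. Taking $s=g_T$ gives
$$ 0\geq\langle p(T),w_\nu(T)\rangle=\int_0^T\big(H(x,\nu_t,p,0,t)-H(x,\mu_t,p,0,t)\big)\,dt $$
for all $\nu$. Choosing for $\nu$ a measurable selection of maximizers of $H$, we obtain~\eqref{HM}. Then $(p,0,\theta)$ is an abnormal strong lift, which is excluded.

Hence $\KK$ contains a simplex, which contains a closed ball $Q$ of radius $r>0$ centered at~$0$. Barycentric coordinates provide an affine map $z\mapsto(\nu^z,s^z)$ from $Q$ to $\RR\times S$ such that $g_T+Gw_{\nu^z}(T)-s^z=z$. Set
$$ \mu^z:=\mu+\eps(\nu^z-\mu), \qquad \bar s^z:=(1-\eps)g_T+\eps s^z\in S . $$
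Then $g(x_{\mu^z}(T))-\bar s^z=\eps z+o(\eps)$, uniformly on $Q$. Fix $\eps\in(0,1)$ so small that, for all $z\in Q$,
$$ |g(x_{\mu^z}(T))-\bar s^z-\eps z|\leq\eps r/3 \qquad\text{and}\qquad \CC(\mu^z)\leq\CC(\mu)+\eta/3 . $$
By Lemma~\ref{lemchatter} and uniform continuity on $\RR$, there is a continuous family $u(z,\cdot)$ satisfying the same inequalities with $2\eps r/3$ and $2\eta/3$. By Lemma~\ref{lemlax}(iii), for $N$ large its samples satisfy
$$ |g(X^z_T)-\bar s^z-\eps z|\leq\eps r \qquad\text{and}\qquad \CC_N(X^z,U^z)\leq\CC(\mu)+\eta . $$
The continuous map $z\mapsto z-(g(X_T^z)-\bar s^z)/\eps$ therefore sends $Q$ into itself. At a Brouwer fixed point we have $g(X^z_T)=\bar s^z\in S$. The same argument with $x^z(T)$ in place of $X_T^z$ proves the last statement.
\end{proof}

\subsection{A discrete Filippov-type lemma}

As in~\cite{BT2023}, the point of the next lemma is that a single limit control accounts for the data and for their gradients.

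\begin{lemma}\label{lemfilippov}
Consider a consistent and stable scheme with $\Delta_N\to0$. Every sequence of admissible pairs has a subsequence converging to an admissible $\mu\in\RR$. Along this subsequence, for every continuous function $G$,
\begin{equation}\label{young}
\sum_j b_j\,G(X_j,U_j,t_j)\to\int_0^TG(x_\mu(t),\mu_t,t)\,dt ,
\end{equation}
and the same holds with $c_j$ or $b_j^+$ in place of $b_j$. If $\eps_N\to0$, then $\max_j|X_j-x_\mu(t_j)|\to0$.
\end{lemma}

\begin{proof}
Since $\sum_j|b_j|\delta_{t_j}\wto dt$, we may assume that $\sum_j|b_j|\delta_{(t_j,U_j)}\wto\mu$ for some $\mu\in\RR$. By Lemma~\ref{lemlax}(i), the states $X_j$ and the slopes $F_j:=f(X_j,U_j,t_j)$ are bounded. By Lemma~\ref{lemsums}, we may assume that $\sum_jb_jF_j\delta_{t_j}\wto v\,dt$ with $v$ bounded. Set $x(t):=x_0+\int_0^tv$. Then $X_T\to x(T)$, and
$$ X_i-x(t_i)=\Big(\sum_{t_j<t_i}b_jF_j-\int_0^{t_i}v\Big)+(EF)_i . $$
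The first term tends to zero uniformly, by Lemma~\ref{lemsums}. The second tends to zero in $\Vert\cdot\Vert_b$ by~\eqref{dual}, and uniformly if $\eps_N\to0$.

Since $G$ is uniformly continuous on bounded sets, it follows that
$$ \sum_j|b_j|\,|G(X_j,U_j,t_j)-G(x(t_j),U_j,t_j)|\to0 . $$
The families $b_j$, $b_j^+$, $c_j$ and $|b_j|$ differ by $o(1)$ in $\ell^1$. This proves~\eqref{young} and its variants, with $x$ in place of $x_\mu$. Taking $G=\chi(t)f$ for arbitrary continuous $\chi$, we get $v(t)=f(x(t),\mu_t,t)$ almost everywhere, that is, $x=x_\mu$. Finally $g(x(T))\in S$ because $S$ is closed.
\end{proof}

\section{Proofs of Theorems~\ref{thmequiv} and~\ref{thmcv}}\label{appmain}

\subsection{Proof of Theorem~\ref{thmcv}}

\paragraph{First step} Let us prove (i), together with (iv). The assertions on the admissible pairs, their costs and their states follow from Lemma~\ref{lemfilippov}. Write $x:=x_\mu$, and let $(\pi,p_N^0,\theta_N)$ be normalized discrete lifts. Up to a subsequence, $(p^0_N,\theta_N)\to(p^0,\theta)\neq0$. We have $p^0\leq0$, and $\theta\in\NN_S[g(x(T))]$ because the normal cone has a closed graph. Let $p$ be the solution to~\eqref{AE} for this pair. The vectors $\psi_N$ appearing in~\eqref{AEN} converge to $p(T)$.

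Set $D_i:=\nabla_xf_i$ and $V_i:=\nabla_xH(X_i,U_i,p(t_i),p^0,t_i)$, which are bounded. Applying~\eqref{young} to $\chi(t)\nabla_xH(\cdot,\cdot,p(t),p^0,t)$ gives $\sum_ib_iV_i\delta_{t_i}\wto-\dot p\,dt$. By Lemma~\ref{lemsums},
\begin{equation}\label{backward}
\max_j\Big|\psi_N+\sum_{t_i>t_j}b_iV_i-p(t_j)\Big|\to0 .
\end{equation}
By~\eqref{AEN}, the errors $y_j:=\pi_j-b_jp(t_j)$ satisfy $y_j=\sum_ia_{ij}D_i^\top y_i+r_j$, where
\begin{multline*}
r_j=b_j\Big(\psi_N+\sum_{t_i>t_j}b_iV_i-p(t_j)\Big)+\sum_ib_ie_{ij}V_i \\
+\sum_ia_{ij}\,(p_N^0c_i-p^0b_i)\,\nabla_xL_i .
\end{multline*}
Each of the three terms tends to zero in $\ell^1$. For the first, use~\eqref{backward}. For the second, use the transposed inequality in~\eqref{dual}. The $\ell^1$ norm of the third is at most $CB\sum_i|p_N^0c_i-p^0b_i|$, which tends to zero. Lemma~\ref{lemlax}(ii) now gives $\sum_j|y_j|\to0$.

Suppose in addition that $b_j=c_j>0$ and $\eps_N^\dagger\to0$. The errors $y_j/b_j=P_j-p(t_j)$ then solve a system as in~\eqref{stab}, whose coefficients satisfy
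$$ \frac{b_i|a_{ij}|}{b_j}\leq b_i\one_{t_i>t_j}+\frac{b_i|e_{ij}|}{b_j} , $$
and whose source term is $r_j/b_j$. The three terms of $r_j/b_j$ are bounded respectively by the left-hand side of~\eqref{backward}, by $C\eps_N^\dagger$ and by $C(B+\eps_N^\dagger)|p_N^0-p^0|$. Lemma~\ref{lemgronwall} gives $\max_j|P_j-p(t_j)|\to0$.

\paragraph{Second step} To complete the proof of (i), let us establish~\eqref{HG}. The function
$$ G(y,\omega,t):=\max_{\omega'\in\Omega}\,\langle\nabla_uH(y,\omega,p(t),p^0,t),\omega'-\omega\rangle $$
is continuous and nonnegative on $\R^n\times\Omega\times[0,T]$. It vanishes exactly when the gradient belongs to $\NN_\Omega[\omega]$. Comparing $b_j\nabla_uH$ with the vector in~\eqref{HGN}, we obtain
$$ b_j^+\,G(X_j,U_j,t_j)\leq C\big(|y_j|+|p_N^0c_j-p^0b_j|\big). $$
Summing over $j$ and using~\eqref{young} gives $\int_0^TG(x(t),\mu_t,t)\,dt=0$, which is~\eqref{HG}.

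\paragraph{Third step} Let us prove (ii) and (iii). If the problem is nondegenerate, Lemma~\ref{lemreach} shows that $\limsup\val_N\leq\val$, and that ordinary admissible controls have costs arbitrarily close to $\val$. For $N$ large, the admissible set of~\eqref{OCPN} is thus nonempty. It is compact by Lemma~\ref{lemlax}(i), so a solution exists. By (i), every sequence of solutions has a subsequence converging to an admissible $\mu$, and along it $\val_N\to\CC(\mu)\geq\val$. Hence $\val_N\to\val$, and $\CC(\mu)=\val$ for every closure point $\mu$. This proves (ii).

Under the assumptions of (iii) the problem is nondegenerate, since strong lifts are weak lifts. Choose any solutions and any normalized discrete lifts. By (i) and (ii), every subsequence has a further subsequence along which the solutions converge to $\mu^*$ and the lifts converge to $(p,-1,\theta)/(1+|\theta|)$. So the whole sequence converges. In particular $p_N^0$ stays away from zero for $N$ large, and we may divide by $|p_N^0|$. \qed

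\subsection{Proof of Theorem~\ref{thmequiv}}

The implication (a)$\Rightarrow$(b) is Theorem~\ref{thmcv}(ii). A test problem is nondegenerate, and $\val=0$ because ordinary controls are dense in $\RR$ (Lemma~\ref{lemchatter}). Hence (b)$\Rightarrow$(c). We now assume (c) and prove (a) in three steps.

\paragraph{First step} Let us prove that $\sum_jb_j^-+\sum_j|c_j-b_j|\to0$. For the test problem $f=0$, $L=u^2$, $\varphi=0$, the choice $U_j=\one_{c_j<0}$ gives $\val_N\leq-\sum_jc_j^-$. Hence $\sum_jc_j^-\to0$.

Next let $\eta>0$, and take $f=u$, $L=\eta u^2+u$, $\varphi=-x$. This is a test problem, since $\CC(u)=\eta\int u^2$. The choice $U_j=-\operatorname{sign}(c_j-b_j)$ gives
$$ \val_N\leq\eta\sum_jc_jU_j^2+\sum_j(c_j-b_j)U_j\leq\eta B-\sum_j|c_j-b_j| . $$
As $\eta$ is arbitrary, $\sum_j|c_j-b_j|\to0$, and then $\sum_jb_j^-\to0$. In particular $\sum_j|b_j|\delta_{t_j}\wto dt$, and~\eqref{D} holds with $C=1$.

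\paragraph{Second step} Suppose, for a contradiction, that $\kappa_N\geq\kappa>0$ along a subsequence. We construct, along a further subsequence, real families $W$ such that
\begin{equation}\label{osc}
\Vert W\Vert_\infty\leq1,\qquad\sum_jb_jW_j\delta_{t_j}\wto0,\qquad\Vert AW\Vert_b\geq\kappa/4 .
\end{equation}
Choose $V$ with $\Vert V\Vert_\infty\leq1$ and $\Vert EV\Vert_b\geq\kappa$. By Lemma~\ref{lemsums}, we may assume that $\sum_jb_jV_j\delta_{t_j}\wto v\,dt$ with $|v|\leq1$. Let $v_l$ be continuous functions with $|v_l|\leq1$ and $v_l\to v$ in $\mathrm{L}^1$. For fixed $l$, consistency and Lemma~\ref{lemsums} show that $\max_i|\sum_je_{ij}v_l(t_j)|\to0$. The families $W^l_j:=(V_j-v_l(t_j))/2$ therefore satisfy
$$ \liminf_{N\to\infty}\Vert EW^l\Vert_b\geq\frac{\kappa}{2} \qquad\text{and}\qquad \sum_jb_jW_j^l\delta_{t_j}\wto\frac{v-v_l}{2}\,dt . $$
The convergence $\wto$ is metrizable on bounded sets. A diagonal extraction thus gives families $W$ with the first two properties in~\eqref{osc} and with $\Vert EW\Vert_b\geq\kappa/3$. By Lemma~\ref{lemsums}, $\Vert AW-EW\Vert_\infty\to0$, and the third property follows for $N$ large.

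\paragraph{Third step} We localize $W$ on a short interval, where it is cheap to use. Let $K\geq1$ be an integer and $\delta:=T/K$. Take a smooth partition of unity $\chi_0,\ldots,\chi_K$ on $[0,T]$, with $\chi_l$ vanishing outside $I_l:=[(l-1)\delta,(l+1)\delta]\cap[0,T]$. By~\eqref{osc} and the triangle inequality, there is an index $l$ such that, along a further subsequence, the family $X_i:=\sum_ja_{ij}\chi_l(t_j)W_j$ satisfies
\begin{equation}\label{big}
\Vert X\Vert_b\geq\frac{\kappa}{4(K+1)} .
\end{equation}
Consider the problem with
$$ f=\chi_l(t)\,u,\qquad L=8\delta^2u^2-x^2,\qquad\varphi=Tx^2 . $$
Any state vanishes on the left of $I_l$, equals $x(T)$ on its right, and satisfies $x^2\leq2\delta\int u^2$ everywhere. Hence $\int x^2\leq4\delta^2\int u^2+Tx(T)^2$. It follows that $\CC(u)\geq4\delta^2\int u^2$, so this is a test problem.

The discrete control $U_j:=W_j\one_{t_j\in I_l}$ has the above family $X$ as its state, and $\Vert X\Vert_\infty\leq B$. By~\eqref{osc}, $X_T=\sum_jb_j\chi_l(t_j)W_j\to0$. By the first step, $\limsup\sum_jc_jU_j^2\leq2\delta$. By the first step and the Cauchy--Schwarz inequality,
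$$ \sum_jc_jX_j^2=\sum_j|b_j|X_j^2+o(1)\geq\frac{\Vert X\Vert_b^2}{T}+o(1). $$
With~\eqref{big} we obtain
$$ \liminf_{N\to\infty}\val_N\leq\frac{16\,T^3}{K^3}-\frac{\kappa^2}{16\,T(K+1)^2} . $$
The right-hand side is negative for $K$ large, which contradicts (c). \qed

\section{Proof of Proposition~\ref{propschemes}}\label{appschemes}

We first make a general observation. If $c_j=b_j$, if $\sum_jb_j\delta_{t_j}\wto dt$, if~\eqref{D} holds and if $\eps_N\to0$, then the scheme is consistent by Lemma~\ref{lemsums} and stable by Lemma~\ref{lemgronwall}. Moreover $\kappa_N\to0$.

\subsection{Runge--Kutta methods}

Let $\hat\eps_l$ and $\hat\eps_l^\dagger$ be the quantities $\eps$ and $\eps^\dagger$ computed for the tableau of step $l$ on $[0,1]$. If $i$ and $j$ belong to different steps, then $|e_{ij}|\leq|b_j|\one_{t_j=t_i}$. Hence, with $m_N$ as in Lemma~\ref{lemsums},
\begin{equation}\label{composite}
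\eps_N\leq\max_lh_l\hat\eps_l+m_N,\qquad\eps_N^\dagger\leq\max_lh_l\hat\eps_l^\dagger+m_N ,
\end{equation}
the second inequality being for positive weights. For a fixed tableau, $\sum_jb_j\delta_{t_j}\wto dt$ and $\sum_j|b_j|\delta_{t_j}\wto(\sum_j|\hat b_j|)\,dt$. So~\eqref{D} holds and the right-hand sides of~\eqref{composite} tend to zero. Since $\sum_jb_j^-=T\sum_j\hat b_j^-$, assertion (i) follows.

\subsection{Collocation methods}

Let $\Lambda_l$ be the orthonormal Legendre polynomials on $[0,1]$, and let $Q_l(t):=\int_0^t\Lambda_l$. We use the following classical facts (see~\cite[Chapter~2]{canuto} and~\cite[Section~IV.5]{hairer}). First, $|\Lambda_l|\leq\sqrt{2l+1}$ and, with $\alpha_l:=1/(2\sqrt{4l^2-1})$,
\begin{equation}\label{legendre}
Q_0=\tfrac12+\alpha_1\Lambda_1,\qquad Q_l=\alpha_{l+1}\Lambda_{l+1}-\alpha_l\Lambda_{l-1}\quad(l\geq1).
\end{equation}
Second, the $s$-point Gauss, Radau and Lobatto rules have positive weights and are exact up to degree $2s-3$ at least. Write $\Vert v\Vert_s^2:=\sum_j\hat b_jv(\tau_j)^2$. The polynomials $\Lambda_0,\ldots,\Lambda_{s-1}$ are orthogonal for this norm, and $n_l:=\Vert\Lambda_l\Vert_s^2$ equals $1$ for $l\leq s-2$, while $1\leq n_{s-1}\leq3$. Third, at the nodes, $\Lambda_s$ coincides with $0$, $\beta\Lambda_{s-1}$ or $\beta\Lambda_{s-2}$ respectively, for some $|\beta|\leq\sqrt5$. In particular $\Vert\Lambda_s\Vert_s$ is bounded.

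Expanding $\ell_j$ in this orthogonal basis gives
$$ \hat a_{ij}=\hat b_j\,\Gamma(\tau_i,\tau_j),\qquad\Gamma(t,\tau):=\sum_{l=0}^{s-1}n_l^{-1}Q_l(t)\Lambda_l(\tau). $$
Let us prove that the quantities $\hat\eps$ and $\hat\eps^\dagger$ of this tableau tend to zero as $s\to\infty$.

\paragraph{First step} We treat the rows. We have $\Gamma(t,\cdot)=\Pi\one_{[0,t)}$, where $\Pi v:=\sum_{l<s}n_l^{-1}\langle v,\Lambda_l\rangle_{\mathrm{L}^2}\Lambda_l$. The operator $\Pi$ fixes the polynomials of degree at most $s-2$, and $\Vert\Pi v\Vert_s\leq\Vert v\Vert_{\mathrm{L}^2}$. Given $\eta>0$, choose finitely many polynomials such that every $\one_{[0,t)}$ lies within $\eta$ of one of them, say $q_t$, in $\mathrm{L}^2$. Since $\sum_j\hat b_j\delta_{\tau_j}\wto d\tau$, Lemma~\ref{lemsums} gives $\Vert q_t-\one_{[0,t)}\Vert_s\leq\eta+o(1)$, uniformly in $t$. For $s$ large, therefore,
$$ \Vert\Gamma(t,\cdot)-\one_{[0,t)}\Vert_s\leq\Vert\Pi(\one_{[0,t)}-q_t)\Vert_s+\Vert q_t-\one_{[0,t)}\Vert_s\leq2\eta+o(1). $$
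By the Cauchy--Schwarz inequality, $\hat\eps\to0$.

\paragraph{Second step} We treat the columns. By~\eqref{legendre},
$$ \Gamma(t,\tau)+\Gamma(\tau,t)=1+R(t)\Lambda_{s-1}(\tau)+R(\tau)\Lambda_{s-1}(t), $$
where $R:=\alpha_s\Lambda_s+(n_{s-1}^{-1}-1)Q_{s-1}$. We have $\max|R|=O(s^{-1/2})$ and $\Vert R\Vert_s=O(s^{-1})$. Since $\one_{\tau_j<\tau_i}+\one_{\tau_i<\tau_j}=1$ for $i\neq j$, it follows that
$$ \sum_i\hat b_i\,|\Gamma(\tau_i,\tau_j)-\one_{\tau_j<\tau_i}|\leq\hat\eps+\hat b_j+\Vert R\Vert_s\max|\Lambda_{s-1}|+\Vert\Lambda_{s-1}\Vert_s\max|R| . $$
The last two terms are $O(s^{-1/2})$, and $\max_j\hat b_j\to0$ by Lemma~\ref{lemsums}. Hence $\hat\eps^\dagger\to0$.

\paragraph{Third step} Assume that $\max_lh_l/s_l\to0$. For every fixed $\bar s$, the steps with $s_l\leq\bar s$ have lengths tending uniformly to zero. On the other steps, if $\bar s$ is large, $\hat\eps_l$ and $\hat\eps_l^\dagger$ are small and any given polynomial is integrated exactly. Since the weights are positive, it follows that $\sum_jb_j\delta_{t_j}\wto dt$, that~\eqref{D} holds, and that the right-hand sides of~\eqref{composite} tend to zero. This proves (ii).

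\subsection{Linear multistep methods}

By the condition on the roots of $\rho$, we have $|a_{ij}|\leq Ch$. Moreover $a_{ij}=0$ for $j>\max(i,r-1)$. So the scheme is stable by Lemma~\ref{lemgronwall}. For $r\leq j\leq i$, the number $a_{ij}/h$ is the coefficient of $\zeta^{j-i}$ in the expansion of $\sigma(\zeta)/\rho(\zeta)$ at infinity. In the partial fraction decomposition, the roots inside the unit disk contribute geometrically decaying terms. Hence
\begin{equation}\label{multistep}
\max_i\sum_j\big|a_{ij}-h\,w_{i-j}\one_{j\leq i}\big|=O(h),\qquad\text{where}\quad w_l:=\sum_{\zeta\in\ZZ}\lambda_\zeta\zeta^l .
\end{equation}
In particular $\sum_j|b_j-hw_{N-j}|=O(h)$. If $|\zeta|=1$, $\zeta\neq1$ and $\chi$ is continuous, then
\begin{equation}\label{abel}
\max_i\Big|h\sum_{j\leq i}\zeta^j\chi(t_j)\Big|\to0 ,
\end{equation}
by summation by parts for smooth $\chi$, and by density in general. As $\lambda_1=1$, the scheme is consistent.

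Assume that $\ZZ$ is the group of $q$-th roots of unity and that all $\lambda_\zeta$ equal $1$. Then $w_l=q$ if $q$ divides $l$, and $w_l=0$ otherwise. So $\sum_jb_j^-=O(h)$. If $q$ divides $N-i$, then $w_{i-j}=w_{N-j}$, and~\eqref{multistep} gives $\sum_j|e_{ij}|=O(h)$. The remaining rows satisfy $\sum_j|e_{ij}|\leq2B$, and their total weight $\sum|b_i|$ is $O(h)$. Hence $\Delta_N=O(h)$, and $\eps_N=O(h)$ if $q=1$.

Conversely, assume that $\kappa_N\to0$. Let $\xi\in\ZZ$ and $V_j:=\xi^j$. Summing geometric series in~\eqref{multistep}, we find
$$ (AV)_i=\lambda_\xi\,\xi^i\,t_i+O(h),\qquad\sum_{j<i}b_jV_j=\lambda_\xi\,\xi^N\,t_i+O(h). $$
Separating real and imaginary parts gives $\Vert EV\Vert_b\leq2\kappa_N$. Since $\lambda_\xi\neq0$, we infer that $\sum_i|b_i|\,t_i\,|1-\xi^{N-i}|\to0$. Set $\lambda_\zeta:=0$ for $\zeta\notin\ZZ$. For every $\zeta\in\ZZ$, using~\eqref{multistep} and~\eqref{abel}, we obtain
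$$ 0=\lim_{N\to\infty}\sum_ib_i\,t_i\,(1-\xi^{N-i})\,\zeta^{i-N}=\frac{T^2}{2}\,\big(\lambda_\zeta-\lambda_{\zeta/\xi}\big). $$
Thus $\lambda_{\zeta/\xi}=\lambda_\zeta\neq0$, and so $\zeta/\xi\in\ZZ$, for all $\zeta,\xi\in\ZZ$. The set $\ZZ$ is therefore a finite subgroup of the unit circle. Taking $\zeta=\xi$ gives $\lambda_\xi=\lambda_1=1$. This proves (iii). \qed

\end{document}
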